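\documentclass[a4paper,11pt]{article}
\usepackage{times,fullpage,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Dir}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\tm}{t_{\rm mix}}
\newcommand{\trel}[1]{t_{\rm rel}^{(#1)}}
\newcommand{\tv}[1]{\left\|#1\right\|_{\rm TV}}
\newcommand{\Prob}[2]{\mathbf{P}_{#1}\left(#2\right)}
\newcommand{\Expec}[2]{\mathbf{E}_{#1}\left[#2\right]}
\allowdisplaybreaks

\begin{document}

\title{Metastability of Strategic Games with Separated Time Scales}
\author{Claude}
\date{Autonomous unpublished manuscript}
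\maketitle

\begin{abstract}
Logit dynamics models players who respond to each other with some noise. It may need exponential time to approach its stationary distribution. One therefore asks whether it is \emph{asymptotically metastable}, that is, whether from every profile it reaches in polynomial time a distribution that is stable for super-polynomial time. Ferraioli and Ventre proved this for ``asymptotically well-behaved'' potential games whose rationality level is not too high.

We give a necessary and sufficient condition that applies to every strategic game and every rationality level. Let $E_k$ be the longest expected time for which each of $k$ disjoint sets of profiles can hold the dynamics. A game is asymptotically metastable if and only if the numbers $E_k$ split into polynomial and super-polynomial ones. For potential games they determine the convergence time and the stability time up to constant factors. In the range of rationality levels considered by Ferraioli and Ventre, they can be replaced by multiway bottleneck ratios or, for potential games, by eigenvalues. This replacement fails beyond that range. We also prove that every asymptotically metastable game is \emph{partitioned} by the dynamics, which answers a question of the same authors.
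\end{abstract}

\section{Introduction}
Players do not always choose a best response. Logit dynamics \cite{Blume} accounts for this through a rationality level $\beta\ge0$: at each step a random player revises her strategy, and she favors better strategies more strongly as $\beta$ grows. The resulting Markov chain has a unique stationary distribution, but approaching it can take time exponential in the number $n$ of players \cite{AFPPP}.

To describe what happens in the meantime, Auletta et al.\ \cite{AFPP} introduced \emph{metastable distributions}, which the dynamics leaves almost unchanged for a long time. Ferraioli and Ventre \cite{FV} call a game \emph{asymptotically metastable} if every starting profile leads in polynomial time to a distribution that is stable for super-polynomial time. They show that it suffices for the game to be \emph{partitioned}: its profiles are organized into sets that are hard to leave and in which the dynamics mixes fast, and a remainder that is left quickly. They ask whether this is also necessary \cite[Section 6]{FV}.

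Their main result \cite[Theorem 5.1]{FV} establishes asymptotic metastability under three assumptions. The game has a potential. The product $\beta\Delta$ and the logarithm of the number of strategies are at most polynomial, where $\Delta$ is the largest gain from a unilateral deviation. Finally, the game is \emph{asymptotically well-behaved}, which forces the inverse bottleneck ratio of \emph{every} set of profiles to be either polynomial or super-polynomial. This paper determines exactly which games are asymptotically metastable.

\paragraph{Our contribution.}
The \emph{escape time} of a set of profiles is the expected time needed to leave it from the worst starting point. Let $E_k$ be the largest value such that $k$ disjoint sets all have escape time at least $E_k$. Our main result (Theorem~\ref{thm:main}) is that a game is asymptotically metastable if and only if these numbers are \emph{separated}: there are a polynomial $p$ and a super-polynomial $q$ such that no $E_k$ lies between $p(n)$ and $q(n)$. The game need not have a potential, and neither $\beta$ nor the number of strategies is restricted.

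For potential games the result is optimal up to constants that depend only on the accuracy (Theorem~\ref{thm:quant}). If $E_k/E_{k+1}$ exceeds such a constant, then the dynamics reaches in time $O(E_{k+1})$ a distribution that is stable for time $\Omega(E_k)$. Conversely, convergence in time $p$ and stability for time $q$ force each $E_k$ to be $O(p)$ or $\Omega(q)$. Nothing depends on $k$, which may be exponential in $n$.

In the range of parameters of \cite{FV}, the criterion becomes separation of the $k$-way bottleneck ratios. This contains their main theorem and extends it to games without a potential. For potential games in this range, it is also equivalent to a gap in the spectrum. We show that the bottleneck criterion is no longer sufficient if any super-polynomial value of $\beta\Delta$ is allowed.

We also prove that being partitioned is necessary, for all games and all $\beta$ (Theorem~\ref{thm:part}). The same theorem shows that metastability with one accuracy $\eps<1/4$ implies metastability with every accuracy. The constant $1/4$ cannot be increased.

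\paragraph{Related works.}
The closest works are \cite{AFPP,FV}, whose definitions we use. Links between metastability and eigenvalues close to $1$ are classical for reversible chains \cite{Davies,BEGK}. Landim, Marcondes and Seo \cite{LMS} give a necessary and sufficient condition for a different notion of metastability, in which finitely many wells are prescribed.

Aldous \cite{Aldous}, Oliveira \cite{Oliveira}, and Peres and Sousi \cite{PS} characterize the mixing time of reversible chains by hitting times. Theorem~\ref{thm:quant} is a counterpart for many wells, and one step of its proof adapts an averaging argument of Aldous.

Multiway bottleneck ratios are related to eigenvalues by the higher-order Cheeger inequality of Lee, Oveis Gharan and Trevisan \cite{LOT}. Oveis Gharan and Trevisan \cite{OT} use a gap between consecutive ratios to partition a graph into expanders. Li \cite{Li} recently reduced the loss in the higher-order Cheeger inequality to $O(\sqrt{\log k})$. This gives another way to see that our bottleneck and spectral conditions agree with each other; we do not rely on it. Liu et al.\ \cite{LMRRW} use the dissipation of entropy to show that reversible chains quickly become locally stationary, and we borrow this idea in Proposition~\ref{prop:spectral}. Koehler, Lee and Vuong \cite{KLV} use higher-order spectral gaps for chains started from samples of the stationary distribution.

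Kitaev \cite{Kitaev} proved a dimension-free factorization theorem for almost idempotent quantum channels, which Li, Lin and Ragone \cite{LLR} apply to quantum metastability with boundedly many slow modes. Proposition~\ref{prop:cores} is a commutative statement of the same kind, for which we give a direct elementary proof.

\section{Preliminary definitions}
A \emph{strategic game} $\G$ has $n\ge2$ players. Player $i$ has a finite non-empty strategy set $S_i$ and a utility $u_i\colon S\to\mathbb R$, where $S=S_1\times\dots\times S_n$ and $|S|\ge2$. We set $m=\max_i|S_i|$. Two profiles are \emph{neighbors} if they differ in one coordinate, and \emph{connected} sets are defined accordingly. We write $\ov L=S\setminus L$ and
$$
\Delta=\max\{u_i(x_{-i},s)-u_i(x)\colon i\in[n],\ x\in S,\ s\in S_i\}.
$$
The game is a \emph{potential game} if there is a function $\Phi$ such that $u_i(x_{-i},s)-u_i(x)=\Phi(x)-\Phi(x_{-i},s)$ for all $i,x,s$.

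Asymptotic statements refer to a sequence of games, one for each $n$, and to a rationality level $\beta=\beta(n)$. A function $q$ is \emph{super-polynomial} if $q(n)/n^c\to\infty$ for every $c$.

\subsection{Logit dynamics}
Let $P_i$ be the stochastic matrix that moves from $x$ to $(x_{-i},s)$ with probability proportional to $e^{\beta u_i(x_{-i},s)}$. The \emph{logit dynamics} is the Markov chain $(X_t)$ with transition matrix $P=\frac1n\sum_iP_i$. Note that $P_i^2=P_i$. The chain is ergodic, and we denote by $\pi$ its stationary distribution and by $\pi_L$ the distribution $\pi$ conditioned on $L$.

A move to a given neighbor has probability at least $e^{-\beta\Delta}/(nm)$, and every profile is within $n$ moves of a profile of stationary probability at least $m^{-n}$. Hence
\begin{equation}\label{eq:Lambda}
\Lambda:=\max_x\log\frac1{\pi(x)}\le n\,(\beta\Delta+\log n+2\log m).
\end{equation}
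We write $\langle f,g\rangle=\sum_x\pi(x)f(x)g(x)$ and $\|f\|_2^2=\langle f,f\rangle$. For a potential game, $\pi$ is proportional to $e^{-\beta\Phi}$ and each $P_i$ is an orthogonal projection for this inner product. Thus $P$ is reversible and positive semidefinite \cite{Blume,AFPPP}.

\subsection{Convergence of Markov chains}
\paragraph{Mixing time.}
For a signed measure $\xi$ let $\tv\xi=\frac12\sum_x|\xi(x)|$, and let $\xi^+,\xi^-$ be its positive and negative parts. Distances between distributions are always in total variation. For matrices we use the submultiplicative norm $\|M\|=\max_x\sum_y|M(x,y)|$. The \emph{mixing time} $\tm(\eps)$ of an ergodic chain is the first time at which its law is within $\eps$ of its stationary distribution from every starting state.

\paragraph{Escape times.}
Let $\tau_L=\min\{t\ge0\colon X_t\in L\}$. For $L\neq\emptyset$ and $1\le k\le|S|$ we define
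$$
E(L)=\max_{x\in L}\Expec x{\tau_{\ov L}},\qquad E_k=\max_{L_1,\dots,L_k}\ \min_i E(L_i),
$$
where $L_1,\dots,L_k$ range over disjoint non-empty sets. Thus $\infty=E_1>E_2\ge\dots\ge E_{|S|}\ge1$.

\paragraph{Bottleneck ratios.}
Let $Q(x,y)=\pi(x)P(x,y)$, extended additively to pairs of sets. By stationarity, $Q(L,\ov L)=Q(\ov L,L)$. With $L_1,\dots,L_k$ as above, we set
$$
B(L)=\frac{Q(L,\ov L)}{\pi(L)},\qquad B_k=\min_{L_1,\dots,L_k}\ \max_i B(L_i).
$$

\paragraph{Relaxation times.}
For a potential game, let $1=\lambda_1>\lambda_2\ge\dots\ge\lambda_{|S|}\ge0$ be the eigenvalues of $P$. The \emph{relaxation times} are $\trel k=1/(1-\lambda_k)$, with $1/0=\infty$. For any game, the Dirichlet form is
$$
\Dir(f)=\langle f,(I-P)f\rangle=\tfrac12\sum_{x,y}Q(x,y)(f(x)-f(y))^2 .
$$

\section{Metastability}
\begin{definition}[\cite{AFPP}]
A distribution $\mu$ is \emph{$(\eps,q)$-metastable} if $\tv{\mu P^t-\mu}\le\eps$ for all $0\le t\le q$.
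\end{definition}

Our main tool is the \emph{drift} of a signed measure,
$$
J(\xi)=\tv{\xi-\xi P}=\sum_x(\xi-\xi P)^+(x).
$$
The two expressions agree because $\xi-\xi P$ has total mass zero. The drift is a seminorm and $J(\xi P)\le J(\xi)$, so $\tv{\xi P^t-\xi}\le tJ(\xi)$. Let $\D_q$ be the set of distributions with drift at most $1/q$. Every element of $\D_q$ is $(\eps,\eps q)$-metastable for every $\eps$.

For a stochastic matrix $K$, let $J(K)=\frac12\|K(I-P)\|$ be the largest drift of a row. The average $A_r=\frac1r\sum_{j=0}^{r-1}P^j$ satisfies $J(A_r)\le1/r$. We denote by $P_L$ the matrix obtained from $P$ by setting to zero all rows and columns outside $L$.

\begin{lemma}\label{lem:drift}
Let $L\ne\emptyset$.
\begin{enumerate}
\item $J(\pi_L)=B(L)$.
\item $J(\xi^+)\le J(\xi)$ and $J(\xi^-)\le J(\xi)$ for every signed measure $\xi$.
\item If $\mu$ is a distribution supported in $L$, then $\Prob\mu{\tau_{\ov L}\le t}\le tJ(\mu)$.
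\end{enumerate}
\end{lemma}
\begin{proof}
The first item is standard (cf.\ \cite{AFPP}) and uses only that $P$ preserves $\pi$: the value $(\pi_L-\pi_LP)(y)$ equals $Q(\ov L,y)/\pi(L)$ for $y\in L$ and is non-positive elsewhere.

Next, $\xi^+P\ge(\xi P)^+$ gives $\xi^+-\xi^+P\le\xi^+-(\xi P)^+\le(\xi-\xi P)^+$. The same applies to $-\xi$.

Finally, $\mu P_L\ge\mu-(\mu-\mu P)^+$. Hence $\Prob\mu{\tau_{\ov L}>t}=\mu P_L^t\one$ decreases by at most $J(\mu)$ at each step.
\end{proof}

\begin{lemma}\label{lem:escape}
For $L\neq\emptyset$, the least drift of a distribution supported in $L$ is $1/E(L)$. In particular, if $L\ne S$, every non-negative measure $\xi$ supported in $L$ satisfies $\xi(S)\le E(L)J(\xi)$.
\end{lemma}
\begin{proof}
For $L=S$ take $\pi$. Otherwise let $e(x)=\Expec x{\tau_{\ov L}}$. Then $e-Pe=1$ on $L$ and $0\le e\le E(L)$, so $\xi(S)=(\xi-\xi P)e\le J(\xi)E(L)$.

Now start the chain at a maximizer $x$ of $e$, and let $\xi(y)$ be the expected number of visits to $y$ before $\tau_{\ov L}$. This measure has mass $E(L)$. Moreover $\xi-\xi P$ is the point mass at $x$ minus the law of the exit point, so $J(\xi)=1$.
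\end{proof}

\begin{lemma}\label{lem:restart}
Suppose that for each $y\in T$ there is $t_y\le s$ such that $P^{t_y}(y,\cdot)$ is within $\alpha$ of $\D_q$. If $\Prob x{\tau_T\le r}\ge1-\alpha'$, then $P^{r+s}(x,\cdot)$ is within $\alpha+\alpha'$ of $\D_q$.
\end{lemma}
\begin{proof}
The set $\D_q$ is convex, contains $\pi$, and is mapped into itself by $P$. So the distance from $\D_q$ is a convex function that does not increase under $P$. Apply the strong Markov property at $\tau_T$.
\end{proof}

\subsection{Asymptotic metastability}
\begin{definition}
The dynamics is \emph{$(\eps,p,q)$-metastable} if for every profile $x$ there are a time $t\le p$ and an $(\eps,q)$-metastable distribution $\mu$ with $\tv{P^t(x,\cdot)-\mu}\le\eps$.

A game is \emph{asymptotically $\eps$-metastable} if there are a polynomial $p$ and a super-polynomial $q$ such that its dynamics is $(\eps,p(n),q(n))$-metastable for all large $n$. It is \emph{asymptotically metastable} if this holds for every $\eps>0$.
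\end{definition}
This is \cite[Definition 3.3]{FV} with the accuracy $\eps$ made explicit. We may and do take $p$ and $q$ to be positive integers. The next lemma shows that a rough accuracy improves geometrically with time.

\begin{lemma}\label{lem:amplify}
Let the dynamics be $(\eps,p,q)$-metastable with $\eps<1/4$. Then there is a stochastic matrix $M$ with
\begin{equation}\label{eq:M}
\|P^p-M\|\le4\eps,\qquad\|M(I-P)\|\le2/q .
\end{equation}
Moreover, for every stochastic matrix $K$ that commutes with $P$ and every integer $a\ge0$,
$$
J(P^{ap}K)\le(4\eps)^aJ(K)+\frac1{(1-4\eps)q}.
$$
\end{lemma}
\begin{proof}
Let $t_x$ and $\mu_x$ be the time and the distribution associated with $x$, and set $M(x,\cdot)=\mu_xA_qP^{p-t_x}$. Both $P^{t_x}(x,\cdot)$ and $\mu_xA_q$ are within $\eps$ of $\mu_x$, and $J(A_q)\le1/q$. This proves \eqref{eq:M}. The identity
$$
P^pK(I-P)=(P^p-M)K(I-P)+M(I-P)K
$$
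gives $J(P^pK)\le4\eps J(K)+1/q$, and we iterate.
\end{proof}

\section{Asymptotic metastability and partitioned games}
\subsection{Games partitioned by the logit dynamics}
For a connected set $R$, the \emph{restricted chain} $\mathring P_R$ on $R$ moves like $P$, except that it stays put whenever $P$ would leave $R$. It is ergodic, and we denote its mixing time by $\tm^R(\eps)$. The two chains can be coupled so that they agree before $\tau_{\ov R}$. Without a potential, the stationary distribution of $\mathring P_R$ may differ from $\pi_R$. The difference is negligible for the sets below; see \eqref{eq:sigma}.

\begin{definition}[{\cite[Definition 4.1]{FV}}]\label{def:part}
A game is \emph{$\eps$-partitioned} if there are a polynomial $p$ and a super-polynomial $q$ with the following property. For all large $n$ there are connected sets $R_1,\dots,R_k$, with $k\ge1$, and a partition $T_1,\dots,T_k,N$ of $S$, with $T_i\subseteq R_i$, such that:
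\begin{enumerate}
\item $B(R_i)\le1/q(n)$ for all $i$;
\item $\tm^{R_i}(\eps)\le p(n)$ for all $i$;
\item $\Prob y{\tau_{\ov{R_i}}\le\tm^{R_i}(\eps)}\le\eps$ for all $i$ and all $y\in T_i$;
\item $\Prob x{\tau_{\ov N}\le p(n)}\ge1-\eps$ for all $x\in N$.
\end{enumerate}
The sets $T_i$ are the \emph{cores}. The game is \emph{partitioned} if it is $\eps$-partitioned for every $\eps\in(0,1)$.
\end{definition}

\begin{theorem}\label{thm:part}
For every strategic game $\G$ and every $\beta=\beta(n)\ge0$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\G$ is asymptotically $\eps$-metastable for some $\eps<1/4$;
\item[(b)] $\G$ is asymptotically metastable;
\item[(c)] $\G$ is partitioned.
\end{enumerate}
In this case the sets $R_i$ can be taken pairwise disjoint.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:part}}
Clearly (b) implies (a), and that (c) implies (b) is \cite[Theorem 4.1]{FV}. The new implication is from (a) to (c). By Lemma~\ref{lem:amplify}, a polynomial power $K$ of $P$ satisfies $K^2\approx K$. We first extract the cores from $K$. We then enlarge each core to a level set of a function that pushes the restricted chain towards the core.

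\paragraph{The cores.}
\begin{prop}\label{prop:cores}
Let $K$ be a stochastic matrix with $\pi K=\pi$ and $\tv{K^2(x,\cdot)-K(x,\cdot)}\le\eta$ for all $x$, where $0<\eta\le10^{-16}$. Set $\kappa=65\sqrt\eta$. Then there are disjoint non-empty sets $T_1,\dots,T_k$ such that:
\begin{enumerate}
\item $\tv{K(y,\cdot)-K(z,\cdot)}\le\kappa$ and $K(y,T_i)\ge1-\kappa$ for all $i$ and all $y,z\in T_i$;
\item $K(x,\bigcup_iT_i)\ge1-\kappa$ for all $x\in S$.
\end{enumerate}
\end{prop}
\begin{proof}
Consider the pseudometric $d(x,y)=\tv{K(x,\cdot)-K(y,\cdot)}$ and let $v(x)=\sum_yK(x,y)d(x,y)$. Call $x$ a \emph{center} if $v(x)\le62\eta$.

\medskip\noindent\emph{Step 1: if $v(c)\le1/200$, then there is a center $x$ with $d(c,x)\le1/10$.}
Let $D=\{y\colon d(c,y)\le1/4\}$ and $a(y)=K(y,\ov D)$. By Markov's inequality, $a(c)\le1/50$. Given $y,z\in S$, let $(Y,Z)$ be an optimal coupling of $K(y,\cdot)$ and $K(z,\cdot)$. Since $D$ has diameter at most $1/2$,
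$$
d(y,z)\le2\eta+\Expec{}{d(Y,Z)}\le2\eta+\tfrac12d(y,z)+a(y)+a(z).
$$
Therefore
\begin{equation}\label{eq:da}
d(y,z)\le2a(y)+2a(z)+4\eta .
\end{equation}
Taking $z=c$ shows that $a(y)>1/10$ for $y\notin D$. Let $x$ minimize $a$ over $S$. Then $a(x)\le1/50$, so $d(c,x)\le1/10$, and $a(y)-a(x)\ge1/14$ for $y\notin D$. Hence
$$
\eta\ge K^2(x,\ov D)-K(x,\ov D)=\sum_yK(x,y)\big(a(y)-a(x)\big)\ge\frac{a(x)}{14}.
$$
Thus $a(x)\le14\eta$ and $(Ka)(x)\le15\eta$. Averaging \eqref{eq:da} gives $v(x)\le62\eta$.

\medskip\noindent\emph{Step 2: definition of the cores.}
Choose a maximal family of centers $x_1,\dots,x_k$ at pairwise distances greater than $1/10$; for now it may be empty. The sets $T_i=\{y\colon d(x_i,y)\le\sqrt\eta\}$ are disjoint. Markov's inequality gives $K(x_i,\ov{T_i})\le62\sqrt\eta$, so
\begin{equation}\label{eq:closed}
K(y,\ov{T_i})\le63\sqrt\eta\qquad(y\in T_i).
\end{equation}
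This proves item 1. Let $N=S\setminus\bigcup_iT_i$. By Step 1 and maximality, any $c$ with $v(c)\le1/200$ is within $1/5$ of some $x_i$. Hence
\begin{equation}\label{eq:nocenter}
v(c)\le1/200\quad\Longrightarrow\quad K(c,N)<1/2 .
\end{equation}

\medskip\noindent\emph{Step 3: $K(x,N)\le\theta:=10^{-3}$ for all $x$.}
Suppose not. By continuity there is $s>0$ with
\begin{equation}\label{eq:level}
\max_{x\in S}\ \sum_{y\in N}\big(K(x,y)-s\pi(y)\big)^+=\theta .
\end{equation}
Fix a maximizer $x$. Let $\nu$ be the distribution $\theta^{-1}(K(x,\cdot)-s\pi)^+\one_N$, and let $A\subseteq N$ be its support. Pointwise, $\theta\nu\ge K(x,\cdot)\one_N-s\pi$. Multiply by $K$ and use \eqref{eq:closed}. For every $A'\subseteq A$ we get
$$
\theta\,(\nu K)(A')\ge K^2(x,A')-63\sqrt\eta-s\pi(A')\ge\theta\nu(A')-64\sqrt\eta .
$$
So $\tv{\nu K-\nu}\le64\sqrt\eta/\theta\le\theta$.

Since $s\pi(A)\le K(x,A)\le1$, we have $\pi_A\ge s\pi$ on $A$. Then \eqref{eq:level} gives, for every $y\in S$,
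$$
r(y):=\tv{K(y,\cdot)-\pi_A}=\sum_z\big(K(y,z)-\pi_A(z)\big)^+\le\theta+K(y,\ov A).
$$
Hence the $\nu$-average of $r$ is at most $2\theta$, and that of $Kr$ is at most $3\theta$. Choose $c$ with $r(c)+(Kr)(c)\le5\theta=1/200$. The triangle inequality gives $v(c)\le1/200$, whereas $K(c,N)\ge K(c,A)\ge1-r(c)>1/2$. This contradicts \eqref{eq:nocenter}.

\medskip\noindent\emph{Step 4.}
Let $w=\max_xK(x,N)\le\theta$. By \eqref{eq:closed}, $w\le\eta+\max_xK^2(x,N)\le64\sqrt\eta+w^2$. So $w\le65\sqrt\eta$, which is item 2.
\end{proof}

\paragraph{From the cores to the partition.}
Assume (a), with accuracy $\eps_0<1/4$ and functions $p,q$. Set
$$
t=np,\qquad K=P^t,\qquad\delta=(4\eps_0)^n+\frac1{(1-4\eps_0)q},\qquad\eta=t\delta,\qquad\kappa=65\sqrt\eta .
$$
Then $t$ is polynomial and $1/\kappa$ is super-polynomial. By Lemma~\ref{lem:amplify}, $J(K)\le\delta$. So for large $n$ Proposition~\ref{prop:cores} applies and provides $T_1,\dots,T_k$ and $N=S\setminus\bigcup_iT_i$. Its item 2 gives condition 4 of Definition~\ref{def:part}. Define
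$$
h_i=K\one_{T_i},\qquad g_i=h_i+\tfrac14A_t\one_{T_i},\qquad R_i=\{x\colon g_i(x)>3/4\}.
$$
We have
\begin{equation}\label{eq:sandwich}
T_i\subseteq\{h_i>3/4\}\subseteq R_i\subseteq\{h_i>1/2\}.
\end{equation}
Since $\sum_ih_i\le1$, the sets $R_i$ are disjoint. We now fix $i$ and drop it from the notation.

\medskip\noindent\emph{Leaving $R$ from the core.}
For $y\in T$ and $s\ge0$, Markov's inequality applied to $1-h(X_s)$ gives
$$
\Prob y{X_s\notin R}\le4P^{t+s}(y,\ov T)\le4(\kappa+s\delta)\le4(s+1)\kappa .
$$
By a union bound, for every integer $\ell\ge1$,
\begin{equation}\label{eq:stay}
\Prob y{\tau_{\ov R}\le\ell}\le8\ell^2\kappa .
\end{equation}
Thus condition 3 will follow from condition 2.

\medskip\noindent\emph{Bottleneck ratio.}
By \eqref{eq:sandwich} and $\pi K=\pi$,
$$
\tfrac12\pi(R\setminus T)\le\sum_{x\notin T}\pi(x)K(x,T)=\sum_{y\in T}\pi(y)K(y,\ov T)\le\kappa\pi(T).
$$
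Together with \eqref{eq:stay} for $\ell=1$, this yields $Q(R,\ov R)\le\pi(R\setminus T)+8\kappa\pi(T)\le10\kappa\pi(R)$. This is condition 1.

\medskip\noindent\emph{Mixing in $R$.}
Define $\mathring P_R$ as above, although we do not yet know that $R$ is connected. We have $|Ph-h|\le\delta$ and $(P-I)A_t\one_T=(h-\one_T)/t$. Every move suppressed by $\mathring P_R$ would have decreased $g$. Hence, on $R\setminus T$,
$$
\mathring P_Rg-g\ \ge\ Pg-g\ \ge\ \frac1{8t}-\delta\ \ge\ \frac1{10t}.
$$
Since $3/4<g\le5/4$ on $R$, optional stopping shows that the restricted chain hits $T$ in expected time at most $5t$ from every point of $R$. So it hits $T$ within $50t$ steps with probability at least $9/10$.

Let $\ell=51t$ and fix $z\in T$. For $y\in T$ and $0\le s\le50t$, the distribution $P^{t+s}(y,\cdot)$ is within $(s+1)\kappa\le\ell\kappa$ of $K(z,\cdot)$. By \eqref{eq:stay} it is also within $8\ell^2\kappa$ of $\mathring P_R^{t+s}(y,\cdot)$. Therefore, for large $n$, every row of $\mathring P_R^\ell$ is within $1/10+9\ell^2\kappa\le1/8$ of $K(z,\cdot)$.

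Any two rows of $\mathring P_R^\ell$ are then within $1/4$ of each other. It follows that $R$ is connected and that $\tm^R(\eps)\le\ell\lceil\log_4(1/\eps)\rceil$. This is condition 2, and (c) is proved.

\paragraph{From the partition to metastability.}
For completeness we give the argument of \cite{FV}, adding the estimate needed when the chain is not reversible. Let the game be $\eps$-partitioned with $\eps\le1/4$. Let $R=R_i$ and $s=\tm^R(\eps)$, and let $\sigma$ be stationary for $\mathring P_R$. For $y\in R$,
$$
(\pi_R\mathring P_R-\pi_R)(y)=\frac{Q(y,\ov R)-Q(\ov R,y)}{\pi(R)},
$$
so $\tv{\pi_R\mathring P_R-\pi_R}\le1/q$. The rows of $\mathring P_R^s$ are within $2\eps$ of each other, so $\tv{\pi_R-\sigma}\le p/q+2\eps\tv{\pi_R-\sigma}$. Thus
\begin{equation}\label{eq:sigma}
\tv{\pi_R-\sigma}\le2p/q .
\end{equation}
By condition 3 and the coupling, for $y\in T_i$ the distribution $P^s(y,\cdot)$ is within $2\eps+2p/q$ of $\pi_R\in\D_q$. By condition 4 and Lemma~\ref{lem:restart}, every row of $P^{2p}$ is within $3\eps+2p/q$ of $\D_q$. The game is therefore asymptotically $4\eps$-metastable. As $\eps$ is arbitrary, (b) follows.\qed

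\section{Games with separated time scales}
\begin{definition}
A family of numbers $(a_k)_{1\le k\le|S|}$ in $[0,\infty]$, depending on $n$, is \emph{separated} if there are a polynomial $p$ and a super-polynomial $q$ such that, for all large $n$ and all $k$, either $a_k\le p(n)$ or $a_k\ge q(n)$.
\end{definition}

We can now state our main result.

\begin{theorem}\label{thm:main}
Let $\G$ be any strategic game and let $\beta=\beta(n)\ge0$.
\begin{enumerate}
\item $\G$ is asymptotically metastable if and only if $(E_k)$ is separated.
\item If $\log m$ and $\beta\Delta$ are at most polynomial, then $\G$ is asymptotically metastable if and only if $(1/B_k)$ is separated.
\item If, in addition, $\G$ is a potential game, then it is asymptotically metastable if and only if $(\trel k)$ is separated.
\end{enumerate}
\end{theorem}

The first item follows from a statement about a single game.

\begin{theorem}\label{thm:quant}
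For every $0<\eps<1/4$ there is a constant $C=C(\eps)$ such that the following holds for every $n$-player game, every $\beta\ge0$ and all integers $p,q\ge1$.
\begin{enumerate}
\item If the dynamics is $(\eps,p,q)$-metastable, then each $E_k$ is at most $Cp$ or at least $q/C$.
\item If $q\ge Cp$ and each $E_k$ is at most $p$ or at least $q$, then the dynamics is $(\eps,Cnp^2,\eps q)$-metastable. For a potential game it is $(\eps,Cp,\eps q)$-metastable.
\end{enumerate}
\end{theorem}

To compare with \cite{FV}, say that a game has the \emph{dichotomy property} if there are a polynomial $p$ and a super-polynomial $q$ such that, for large $n$, every non-empty $L$ has $B(L)\ge1/p(n)$ or $B(L)\le1/q(n)$. Asymptotically well-behaved games have this property \cite[Lemma 5.1]{FV}, and the proof of \cite[Theorem 5.1]{FV} uses well-behavedness only through it. Each $B_k$ is the bottleneck ratio of some set, so we obtain the following.

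\begin{cor}
If $\log m$ and $\beta\Delta$ are at most polynomial, then every game with the dichotomy property is asymptotically metastable, whether or not it has a potential.
\end{cor}

\subsection{Examples}
\paragraph{The dichotomy property is far from necessary.}
Suppose that $m$ is polynomial and $\beta\Delta=O(\log n)$, so that $\vartheta=e^{-\beta\Delta}/(nm)$ is at least an inverse polynomial. Then the dichotomy property rules out every proper subset with $B(L)\le1/q$, for large $n$.

Indeed, take such an $L$ of least cardinality, and a profile $x\in L$ with a neighbor outside $L$. Then $\pi(x)\le Q(L,\ov L)/\vartheta\le\pi(L)/2$. Hence $B(L\setminus\{x\})\le4/(\vartheta q)<1/p$, and the dichotomy contradicts minimality.

In particular, the Curie--Weiss game with $\beta=c/n$, for a constant $c>1$, does not have the dichotomy property. It has super-polynomial bottlenecks and is nonetheless partitioned \cite[Lemma 4.2]{FV}.

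\paragraph{A regular game that is not metastable.}
Let $\beta=1$. Suppose that two of the players choose $x_1,x_2\in\{-1,+1\}$, and both receive $w$ if they agree and $0$ otherwise. After an update, the expected strategy of either one is $\tanh(w/2)$ times the strategy of the other. So $x_1+x_2$ is an eigenfunction of $P$, with relaxation time
\begin{equation}\label{eq:pair}
n(1+e^w)/2 .
\end{equation}
Now form $\lfloor n/2\rfloor$ such pairs, and let the $j$-th pair have $w=j$. The values \eqref{eq:pair} go from linear to exponential in $n$, with consecutive ratios at most $e$. By Theorem~\ref{thm:main}, this potential game is not asymptotically metastable.

\paragraph{The accuracy $1/4$.}
\begin{lemma}
There is a potential game that is asymptotically $\eps$-metastable for every $\eps>1/4$ and for no $\eps<1/4$.
\end{lemma}
\begin{proof}
Let $c(n)\in\{1,\dots,n\}$ take every positive integer value infinitely often. Take one pair as above, with $\beta=1$ and $w=c(n)\log n$, and give the other players a single strategy. By \eqref{eq:pair} the relaxation times are not separated. Theorems~\ref{thm:main} and~\ref{thm:part} then exclude every $\eps<1/4$.

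If the pair agrees in $x$, let $\mu$ be the average of $\pi$ and the point mass at $x$. Its distance from that point mass is $\frac12(1-\pi(x))=\frac14+o(1)$. Since $P$ is positive semidefinite, $P^t(x,x)\ge\pi(x)$. So $\tv{\mu P^t-\mu}=\frac12(1-P^t(x,x))\le\frac14+o(1)$ for all $t$.

If the pair disagrees in $x$, then at time $n^2$ it agrees with probability $1-o(1)$. By symmetry the two agreements are equally likely. So $P^{n^2}(x,\cdot)$ is within $o(1)$ of $\pi$.
\end{proof}

\paragraph{The range of $\beta$.}
The bound on $\beta\Delta$ in item 2 of Theorem~\ref{thm:main} cannot be relaxed.
\begin{lemma}
For every super-polynomial $\rho$ there are a potential game with $m=2$ and a rationality level with $\beta\Delta\le\rho(n)$ for large $n$, such that the game has the dichotomy property but is not asymptotically metastable.
\end{lemma}
\begin{proof}
The cube $\{0,1\}^n$ contains an induced path with at least $2^{\lfloor n/2\rfloor}$ edges. To pass from $n$ to $n+2$, traverse the path with suffix $00$, change the suffix to $01$ and then to $11$, and traverse the path backwards.

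Take an induced path $z_0,\dots,z_\ell$ with $\ell=\min\{2^{\lfloor n/2\rfloor},\lfloor\rho(n)/4n\rfloor\}$. Set $\Phi(z_j)=j$. Off the path, let $\Phi(x)$ be $\ell$ plus the Hamming distance from $x$ to $z_0$. Let $u_i=-\Phi$ and $\beta=2n$. For large $n$ we have $\beta\Delta\le2n(\ell+n)\le\rho(n)$.

If $z_0\in L$, then $B(L)\le\pi(\ov L)/\pi(z_0)\le2^ne^{-2n}$. If $z_0\notin L$, the minimizers of $\Phi$ in $L$ carry at least half of $\pi(L)$. Each of them has a neighbor of smaller potential, so $B(L)\ge1/(4n)$. This is the dichotomy property.

From $z_j$ with $j\ge1$, the chain moves to $z_{j-1}$ with probability at least $1/(2n)$, and to some other neighbor with probability at most $e^{-2n}$. Fix a polynomial $p$, and let $t\le p$, $s=n^2(p+1)$ and $A=\{z_j\colon j\ge\ell-p\}$. Then $P^t(z_\ell,A)=1-o(1)$ and $P^{t+s}(z_\ell,A)=o(1)$, uniformly in $t$. But $(\eps,p,q)$-metastability with $q\ge s$ would make these two numbers differ by at most $3\eps$ for some $t\le p$.
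\end{proof}

\subsection{Proof of Theorem~\ref{thm:quant}}
For the first item, we use Lemma~\ref{lem:amplify} to turn $k$ disjoint sets that hold the chain somewhat longer than $p$ into $k$ disjoint sets that hold it for a time of order $q$. For the second, we show that any distribution with drift well below $1/p$ is close to $\D_q$, and then that the dynamics soon comes near such a distribution.

\paragraph{Metastability forces separation.}
Let $k\ge2$ and $E_k\ge4p$. Put $a=\lfloor E_k/4p\rfloor-1$ and $K=P^{ap}A_p$. By Lemma~\ref{lem:amplify},
$$
J(K)\le\delta:=\frac{(4\eps)^a}p+\frac1{(1-4\eps)q}.
$$
By Lemma~\ref{lem:escape} there are distributions $\mu_1,\dots,\mu_k$ with disjoint supports $L_1,\dots,L_k$ and drift at most $1/E_k$. Let $h_i=K\one_{L_i}$. Since $(\mu_iK)(L_i)\ge1-(a+1)p/E_k\ge3/4$, some profile $x_i$ has $h_i(x_i)\ge3/4$.

The sets $U_i=\{h_i>1/2\}$ are disjoint, and $|Ph_i-h_i|\le\delta$. Optional stopping from $x_i$ gives $1/2\ge3/4-\delta E(U_i)$. Hence $E_k\ge1/(4\delta)$. As $E_k\le4(a+2)p$, we obtain
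$$
1\le16(a+2)(4\eps)^a+\frac{4E_k}{(1-4\eps)q}.
$$
If $E_k/p$ exceeds a constant depending on $\eps$, the first term is at most $1/2$. In that case $E_k\ge(1-4\eps)q/8$. This proves item 1.

\paragraph{Distributions of small drift.}
\begin{prop}\label{prop:poincare}
Let $p\ge1$ be an integer and $q\ge10^4p$. If each $E_k$ is at most $p$ or at least $q$, then every distribution $\nu$ is within $400p\,(J(\nu)+2/q)$ of $\D_q$.
\end{prop}
\begin{proof}
Let $k$ be the largest index with $E_k\ge q$. By Lemma~\ref{lem:escape} there are $\mu_1,\dots,\mu_k\in\D_q$ with disjoint supports $L_1,\dots,L_k$, and $E(L_i)\ge q$. By the choice of $k$,
\begin{equation}\label{eq:nomore}
\text{there are no $k+1$ disjoint non-empty sets with escape time greater than $p$.}
\end{equation}
We claim that every non-empty $A$ with $\mu_i(A)\le1/2$ for all $i$ satisfies $E(A)\le400p$.

First, $E(A\cap L_i)\le4p$ whenever this set is non-empty. Otherwise it supports a distribution $\zeta$ with $J(\zeta)<1/(4p)$. The two measures $(\zeta-\mu_i)^\pm$ have disjoint supports inside $L_i$ and mass at least $1/2$. By Lemma~\ref{lem:drift} their drift is less than $1/(2p)$. By Lemma~\ref{lem:escape} both supports have escape time greater than $p$. Together with the sets $L_j$, $j\ne i$, they contradict \eqref{eq:nomore}.

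Let $W$ be the event that $X_t\in A$ for all $2p\le t\le100p$. On $W$, the chain either leaves $L_i$ by time $100p$, or stays in $A\cap L_i$ from time $2p$ to time $100p$. By Lemma~\ref{lem:drift} and Markov's inequality,
$$
\Prob{\mu_i}W\le\frac{100p}q+\frac{4p}{98p}<\frac1{16}.
$$

Suppose now that $E(A)>400p$. This value is finite, since $A\ne S$. Let $e(x)=\Expec x{\tau_{\ov A}}$ and $A'=\{x\colon e(x)>E(A)/2\}$. Stopping at the exit from $A'$ gives $E(A)\le E(A')+E(A)/2$, so $E(A')>p$. Moreover,
$$
e(x)\le100p+\Prob x{\tau_{\ov A}>100p}E(A),
$$
so $\Prob x{\tau_{\ov A}>100p}\ge1/4$ for $x\in A'$. By the strong Markov property,
$$
\Prob{\mu_i}{\tau_{A'}\le2p}\le4\,\Prob{\mu_i}W<1/4 .
$$
Started from $\mu_i$, the chain thus remains in $L_i\setminus A'$ up to time $2p$ with probability at least $3/4-2p/q>1/2$. Hence $E(L_i\setminus A')>p$. The sets $A',L_1\setminus A',\dots,L_k\setminus A'$ contradict \eqref{eq:nomore}, and the claim is proved.

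Given $\nu$, let $a_i\ge0$ be a median of the function $\nu/\mu_i$ under $\mu_i$, and let $\xi=\nu-\sum_ia_i\mu_i$. Since $a_i/2\le\nu(L_i)$, the sum $a=\sum_ia_i$ is at most $2$. So $J(\xi)\le J(\nu)+2/q$. By the choice of the medians, the supports of $\xi^+$ and $\xi^-$ have $\mu_i$-measure at most $1/2$ for every $i$. The claim and Lemmas~\ref{lem:drift} and~\ref{lem:escape} give
$$
\xi^+(S),\ \xi^-(S)\le\omega:=400p\,(J(\nu)+2/q).
$$
We may assume $\omega<1$. Then $a>0$, because $1-a=\xi^+(S)-\xi^-(S)$. The distribution $\mu=\frac1a\sum_ia_i\mu_i$ lies in $\D_q$, and
$$
\tv{\nu-\mu}\le\tfrac12\big(\xi^+(S)+\xi^-(S)+|1-a|\big)=\max\{\xi^+(S),\xi^-(S)\}\le\omega .
$$
This completes the proof.
\end{proof}

\paragraph{Convergence for general games.}
The next lemma is a quantitative instance of the zero--two law of Ornstein and Sucheston \cite{OS}.

\begin{lemma}\label{lem:zerotwo}
For every game, every $\beta$ and every $t\ge1$, we have $J(P^{2t})\le\sqrt{n/t}$.
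\end{lemma}
\begin{proof}
Since $P_i^2=P_i$, we have $P^2\ge P/n$ entrywise. So $P^2\ge\frac1nP\widetilde P$, where $\widetilde P=(I+P)/2$. We can thus write $P^2=\frac1nP\widetilde P+(1-\frac1n)U$, where $U$ is stochastic and commutes with $P$. Expanding $\widetilde P^j(I-P)$ in powers of $P$ gives
$$
J(\widetilde P^j)\le2^{-j}\binom j{\lfloor j/2\rfloor}\le(j+1)^{-1/2}.
$$
Let $Y$ be binomial with parameters $t$ and $1/n$. The binomial expansion of $(P^2)^t$ yields $J(P^{2t})\le\Expec{}{(Y+1)^{-1/2}}$. The lemma follows from Jensen's inequality and $\Expec{}{(Y+1)^{-1}}\le n/(t+1)$.
\end{proof}

Take $t=\lceil n(800p/\eps)^2\rceil$ and assume $q\ge10^4p/\eps$. By Lemma~\ref{lem:zerotwo} and Proposition~\ref{prop:poincare}, every row of $P^{2t}$ is within $\eps$ of $\D_q$. This proves item 2 for general games.

\paragraph{Convergence for potential games.}
Here we find cores for a time average of the chain. We then remove the averaging inside each core, adapting the argument of Aldous \cite{Aldous} (see also \cite{PS}).

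Fix $\eta\le10^{-16}$ so small that $\kappa=65\sqrt\eta$ satisfies $3\sqrt\kappa+4\kappa\le\eps$. Let $r=\lceil4000p/\eta\rceil$ and $\ell=\lceil1/\kappa\rceil r$. By choosing $C$ large we may assume $q\ge6\ell/\eta$. Let $K=A_r$. By Proposition~\ref{prop:poincare}, every row of $K$ is within $\eta/5$ of $\D_q$. Hence
\begin{equation}\label{eq:Kstable}
\tv{(KP^s)(x,\cdot)-K(x,\cdot)}\le2\eta/5+s/q\le\eta\qquad(x\in S,\ 0\le s\le3\ell).
\end{equation}
In particular Proposition~\ref{prop:cores} applies to $K$. Fix a core $T$ and $y\in T$. The distribution $\pi_TK$ is within $\kappa$ of $K(y,\cdot)$. It is also within $\kappa$ of $\pi_T$, by the first item of Lemma~\ref{lem:drift} applied to $K$. So $\tv{K(y,\cdot)-\pi_T}\le2\kappa$.

For $0\le j<r$ define
$$
f_j(z)=\frac{P^j(y,z)}{r\,\pi(z)}\min\left\{1,\frac{\pi_T(z)}{K(y,z)}\right\},
$$
with $f_j(z)=0$ if $K(y,z)=0$. Their sum $f$ satisfies $f\le\varphi:=\one_T/\pi(T)$ and $1-2\kappa\le\langle f,\one\rangle\le1$. For $t\ge r$ let $g_t=\sum_jP^{t-j}f_j$. By reversibility, $\pi(z)g_t(z)\le P^t(y,z)$ for all $z$, and $\langle g_t,\one\rangle\ge1-2\kappa$.

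Since $r$ divides $\ell$, \eqref{eq:Kstable} shows that the average of $P^t(y,\ov T)$ over $r+\ell\le t<r+2\ell$ is at most $\kappa+\eta\le2\kappa$. Fix $t$ in this range with $P^t(y,\ov T)\le2\kappa$. Then $\langle g_t,\one_T\rangle\ge1-4\kappa$.

As $P$ is positive semidefinite, the function
$$
F(s)=\langle g_r,P^sg_r\rangle=\sum_{j,j'}\langle f_j,P^{s+2r-j-j'}f_{j'}\rangle
$$
is non-increasing in $s\ge0$. All terms of the sum are non-negative, and $\langle f,P^sf\rangle\le1/\pi(T)$. Therefore
$$
\|g_t\|_2^2=F(2t-2r)\le\frac1{2\ell}\sum_{s=1}^{2\ell}F(s)\le\frac1{2\ell}\sum_{s=1}^{2\ell+2r}\langle f,P^sf\rangle\le\frac{1+\kappa}{\pi(T)}.
$$
It follows that $\pi(T)\|g_t-\varphi\|_2^2\le(1+\kappa)-2(1-4\kappa)+1=9\kappa$. By Cauchy--Schwarz,
$$
\tv{P^t(y,\cdot)-\pi_T}=\sum_{z\in T}\big(\pi_T(z)-P^t(y,z)\big)^+\le\sum_{z\in T}\pi(z)|\varphi(z)-g_t(z)|\le3\sqrt\kappa .
$$
So $P^t(y,\cdot)$ is within $3\sqrt\kappa+3\kappa$ of $\D_q$, with $t\le3\ell$. From any profile, the chain hits a core within $r$ steps with probability at least $1-\kappa$. By Lemma~\ref{lem:restart}, every row of $P^{r+3\ell}$ is within $\eps$ of $\D_q$. Since $r+3\ell\le Cp$ for a suitable $C=C(\eps)$, Theorem~\ref{thm:quant} is proved.\qed

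\subsection{Proof of Theorem~\ref{thm:main}}
Item 1 is immediate from Theorem~\ref{thm:quant}. Under the hypotheses of the other two items, $\Lambda$ is at most polynomial by \eqref{eq:Lambda}. Item 2 then follows from item 1 and Proposition~\ref{prop:bottle}, which shows that $(E_k)$ is separated if and only if $(1/B_k)$ is. Item 3 follows from Proposition~\ref{prop:spectral}: its first part gives necessity, and its second part, applied to the largest $k$ with $\trel k\ge q(n)$, gives sufficiency.

\paragraph{Bottleneck ratios and escape times.}
The following is a standard Cheeger argument, as in \cite[Section 5]{FV}. Running it in continuous time makes reversibility unnecessary.

\begin{prop}\label{prop:bottle}
For every game and every $k\ge2$, we have $1/B_k\le E_k\le(\Lambda+2)/B_k^2$.
\end{prop}
\begin{proof}
Lemmas~\ref{lem:drift} and~\ref{lem:escape} give $E(L)\ge1/B(L)$, and hence the lower bound.

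Take $k$ disjoint sets attaining $E_k$. By the definition of $B_k$, one of them, say $L$, has $B(A)\ge B_k$ for all non-empty $A\subseteq L$. Let $\varphi\ge0$ vanish outside $L$. Integrating over the level sets of $\varphi^2$ and applying Cauchy--Schwarz, we get
$$
B_k\|\varphi\|_2^2\le\tfrac12\sum_{x,y}Q(x,y)\,|\varphi(x)^2-\varphi(y)^2|\le\sqrt{2\Dir(\varphi)}\,\|\varphi\|_2 .
$$
Apply this to $\varphi_s=e^{-s(I-P_L)}\one_L$, for real $s\ge0$. Then $\frac d{ds}\|\varphi_s\|_2^2=-2\Dir(\varphi_s)\le-B_k^2\|\varphi_s\|_2^2$. Hence $\varphi_s(x)\le\min\{1,e^{(\Lambda-B_k^2s)/2}\}$, and
$$
\Expec x{\tau_{\ov L}}=\big((I-P_L)^{-1}\one_L\big)(x)=\int_0^\infty\varphi_s(x)\,ds\le\frac{\Lambda+2}{B_k^2}.
$$
Since $E_k\le E(L)$, the upper bound follows.
\end{proof}

\paragraph{Relaxation times.}
\begin{prop}\label{prop:spectral}
Let $\G$ be a potential game, $0<\eps<1/4$ and $1\le k\le|S|$. Set $\trel{|S|+1}=0$.
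\begin{enumerate}
\item If the dynamics is $(\eps,p,q)$-metastable, then $\trel k\le2p/(1-4\eps)$ or $\trel k\ge(1-4\eps)q/4$.
\item The dynamics is $\big(\eps,\ \Lambda\,\trel{k+1}/\eps^2,\ \eps^2\,\trel k/2\big)$-metastable.
\end{enumerate}
\end{prop}
\begin{proof}
For item 1 we may take $k\ge2$. Let $\psi$ be an eigenfunction for $\lambda_k$ with $\|\psi\|_\infty=1$, and let $M$ be as in \eqref{eq:M}. Since $M\psi=\trel kM(I-P)\psi$,
$$
1-p/\trel k\le\lambda_k^p=\|P^p\psi\|_\infty\le4\eps+2\,\trel k/q .
$$
So one of $p/\trel k$ and $2\,\trel k/q$ is at least $(1-4\eps)/2$.

For item 2, fix $x$. Let $f_t=P^t(x,\cdot)/\pi$, let $w_t=\sqrt{f_t}$, which is a unit vector, and let $D_t=\sum_y\pi(y)f_t(y)\log f_t(y)$. Then $D_t\ge0$ and $D_0\le\Lambda$. Using $a\log(a/b)\ge2a-2\sqrt{ab}$, we have
$$
D_t-D_{t+1}=\sum_{y,z}Q(y,z)f_t(y)\log\frac{f_t(y)}{f_{t+1}(z)}\ge2-2\langle w_t,Pw_{t+1}\rangle\ge\Dir(w_t).
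$$
The last step holds because $P$ is positive semidefinite, so $2\langle w_t,Pw_{t+1}\rangle\le\langle w_t,Pw_t\rangle+1$. Hence $\sum_t\Dir(w_t)\le\Lambda$.

Let $\Pi$ be the orthogonal projection onto the span of the first $k$ eigenfunctions. We have $\|w_t-\Pi w_t\|_2^2\le\trel{k+1}\Dir(w_t)$. So there is $t\le\Lambda\,\trel{k+1}/\eps^2$ such that $w=w_t$ satisfies $\|w-\Pi w\|_2\le\eps$. Let $g=\Pi w/\|\Pi w\|_2$ and $\mu=g^2\pi$. Then
$$
\tv{P^t(x,\cdot)-\mu}\le\tfrac12\|w-g\|_2\|w+g\|_2=\sqrt{1-\langle w,g\rangle^2}=\|w-\Pi w\|_2\le\eps .
$$
Moreover, by Cauchy--Schwarz and $1-\lambda^s\le s(1-\lambda)$,
$$
\tv{\mu P^s-\mu}\le\tfrac12\Expec\pi{|g(X_0)^2-g(X_s)^2|}\le\sqrt{2\langle g,(I-P^s)g\rangle}\le\sqrt{2s/\trel k}.
$$
This is at most $\eps$ for $s\le\eps^2\,\trel k/2$.
\end{proof}

\section{Conclusions and open problems}
For every game and every rationality level, three properties coincide: being asymptotically metastable, being partitioned, and having separated escape times. For potential games, the escape times also give the convergence and stability times up to constants, which we have not tried to optimize.

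For games without a potential, our bound on the convergence time is $O(nE_{k+1}^2)$, and we have not determined whether it is tight. Like the procedure of \cite{FV}, our criteria involve all subsets of profiles or the whole spectrum, so they do not give an efficient test. It would be interesting to find classes of succinctly described games, such as congestion or graphical games, for which separation can be read off the description.

\end{document}
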